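\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\ee}{{\rm e}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CG}{{\cal G}}
\newcommand{\CJ}{{\cal J}}
\newcommand{\CO}{{\cal O}}
\newcommand{\CW}{{\cal W}}
\newcommand{\sfx}{{\mathsf x}}
\newcommand{\sfy}{{\mathsf y}}
\newcommand{\sfX}{{\mathsf X}}
\newcommand{\sfY}{{\mathsf Y}}
\newcommand{\hf}{\tfrac12}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ \ }

\begin{document}

\title{{\bf FLUCTUATION RELATIONS FOR DIFFUSIONS FROM LIOUVILLE'S FORMULA}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The paper gives an elementary proof of the detailed fluctuation
relation of Chetrite and Gaw\c{e}dzki, for general diffusion processes and
all their time inversions. The diffusion is approximated by an ordinary
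differential equation whose phase-space contraction is exactly the
entropy production in the environment. The relation then follows from a
change of variables in a finite-dimensional integral and from the
convergence of an Euler scheme. The Girsanov formula, the Feynman-Kac
formula and the duality of evolution operators are not used. The proof
needs no growth conditions and extends to degenerate noise.
\end{abstract}

\section{Introduction}

A {\bf fluctuation relation} compares the probability of a history of a
nonequilibrium system with that of the reversed history. The first such
relations concerned deterministic dynamics \cite{ES,GC,Jarz1}. At finite
times, their proof takes a few lines. One labels a trajectory by its final
point instead of its initial point, and the Jacobian, given by Liouville's
formula, is the exponential of minus the phase-space contraction \cite{ES}.
Stochastic versions followed in \cite{Kur,LS,Maes,Crooks,HS,CCJ}.
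Chetrite and Gaw\c{e}dzki \cite{CG} derived most of them from a single
identity,
\begin{equation}
\big\langle\,\CF\,\ee^{-\CW}\big\rangle\ =\ \big\langle\,\tilde\CF\,\big\rangle'\,,
\label{main}
\end{equation}
between a general diffusion process and any one of a large family of
backward processes, with an explicit functional $\CW$. This identity and
its form with the end points and $\CW$ fixed, the {\bf detailed fluctuation
relation}, are the main result of \cite{CG} (Propositions 2 and 7 there).

The known proofs for diffusions use much more than the deterministic one.
That of \cite{CG}, which follows \cite{LS} and does not claim rigor,
perturbs the generator, takes the adjoint of its time-ordered exponential,
represents the result by the Girsanov and Feynman-Kac formulae, and
multiplies the kernels. The mathematical treatments of the Jarzynski
equality in \cite{GJ} and of the fluctuation relation in \cite{HSZ}
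rely on the Feynman-Kac formula and the associated parabolic equations.
For stationary processes, one may combine the Girsanov formula with a
theorem on the time reversal of diffusions such as that of \cite{HP}, see
\cite{DP,CJPS}. One may also divide two Girsanov densities taken relative
to a reversible process, but the reversibility of that process is itself a
case of Eq.\,(\ref{main}) and needs a separate proof. The path-integral
derivation \cite{CCJ} is short but formal.

We show here that the deterministic argument is enough. We replace the
white noise by finitely many Gaussian velocities, and we let the dissipative
drift act on these velocities as a force. The phase-space contraction of
the resulting ordinary differential equation (ODE) is exactly the
functional of \cite{CG}. The fluctuation relation therefore holds for the
ODE, and it remains to observe that the ODE is, up to small errors, the
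Euler scheme of the diffusion. The calculations are one divergence and one
second-order Taylor expansion. The limit is taken for each process in its
own direction of time, so that no stochastic integral is ever reversed, and
no exponential moment has to be estimated.

The ingredients have earlier sources. The change of variables is that of
Evans and Searles \cite{ES}, and Jarzynski \cite{Jarz2} applied it to a
phase space that includes the reservoirs. Replacing the noise by Gaussian
slopes goes back to Wong and Zakai \cite{WZ}, and refreshed momenta are
the basis of the hybrid Monte Carlo method \cite{HMC}. In the equilibrium
case, the vector field of our ODE is the frictionless part of the sampling
dynamics of Leimkuhler, Matthews and Weare \cite{LMW}. Short steps of such
dynamics are known to approximate equilibrium diffusions
\cite{BDV,PML,LSS}. Closest in strategy are the exact work identities and
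importance weights for discretized dynamics with refreshed momenta
\cite{LRS,GD}. What seems to be new is the identity (\ref{div}) below for
an arbitrary diffusion and an arbitrary splitting of its drift, and the
proof of Eq.\,(\ref{main}) that it yields.

Sect.\,\ref{sec:proc} recalls the setup of \cite{CG}.
Sect.\,\ref{sec:contr} introduces the ODE and proves its fluctuation
relation. Sect.\,\ref{sec:lim} takes the limit, and Sect.\,\ref{sec:DFR}
rewrites the result in the form given in \cite{CG}. Together with the
Gronwall estimate of Appendix A, this is the whole proof in $\bR^N$.
Manifolds and degenerate noise are treated in Appendix B and illustrated
in Sect.\,\ref{sec:cases}.

\section{Forward and backward processes}
\label{sec:proc}

The {\bf forward process} $\sfx_t$, $0\leq t\leq T$, solves in $\bR^N$ the
Stratonovich stochastic differential equation (SDE)
\begin{equation}
\dot x\ =\ u_t(x)+v_t(x)\,,\qquad
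\big\langle v^i_t(x)\,v^j_s(y)\big\rangle\ =\ \delta(t-s)\,D^{ij}_t(x,y)\,,
\label{SDE}
\end{equation}
where $v$ is a centered Gaussian field. A {\bf time inversion} consists of
a smooth involution $x\mapsto x^*$ and of a splitting
$u_t=u_{t,+}+u_{t,-}$. We take $u_\pm$ and $D$ smooth in all variables,
with no condition at infinity. Explosions are thus allowed, and {\it all
expectations are restricted to trajectories that survive up to time $T$}.
We write $\bE_x$ for the expectation with the starting point $x$, and we
sum over repeated indices $i,j,\alpha,\beta$.

The It\^o drift of Eq.\,(\ref{SDE}) is
$u^i_t+\hf\partial_{x^j}D^{ij}_t(x,y)|_{y=x}$, see \cite{Kun}. With the
notation
\[
d^{ij}_t(x)=D^{ij}_t(x,x)\,,\qquad
\hat u^i_{t,+}(x)=u^i_{t,+}(x)-\hf\,\partial_{y^j}D^{ij}_t(x,y)|_{y=x}\,,
\]
it equals $\hat u^i_{t,+}+u^i_{t,-}+\hf\partial_jd^{ij}_t$. Assume, as in
\cite{CG}, that the matrix $d_t(x)$ is invertible, and set
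\[
a_t\,=\,2\,d_t^{-1}\hat u_{t,+}\,,\qquad b_t\,=\,u_{t,-}\,.
\]
The generator of the process is then
\begin{equation}
L_tf\ =\ b_t\cdot\nabla f+\hf\,(\nabla+a_t)\cdot(d_t\nabla f)\,,
\label{gen}
\end{equation}
and the functional that describes in \cite{CG} the {\bf entropy production
in the environment} is the Stratonovich integral
\begin{equation}
S\,=\int_0^T\!\CJ_t\,dt\,,\qquad
\CJ_t\,=\,a_t(\sfx_t)\cdot\big(\dot\sfx_t-b_t(\sfx_t)\big)-(\nabla\cdot b_t)(\sfx_t)\,.
\label{J}
\end{equation}
We call $(a,b,d)$ the {\bf data} of the process.

The {\bf backward process} $\sfx'_t$ solves the SDE whose right hand side
is the push-forward of the vector field $u_{T-t,+}-u_{T-t,-}+v_{T-t}$ by
the involution. Its drift is split accordingly. By the Stratonovich chain
rule, the process $\sfy_t=(\sfx'_t)^*$ is driven by that vector field
itself, so that it has the {\bf reversed data}
\begin{equation}
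(\bar a_t,\,\bar b_t,\,\bar d_t)\ =\ (a_{T-t},\,-b_{T-t},\,d_{T-t})\,.
\label{rev}
\end{equation}
We denote by $\bar S$ and $\bar\CJ_t$ the expressions (\ref{J}) built from
$\sfy$ and these data. The involution will not be needed again until
Sect.\,\ref{sec:DFR}.

Apart from the basic rules of stochastic calculus, we use one textbook
fact, the {\bf uniqueness in law} \cite[Chaps.\,5, 6 and 10]{SV}: for
smooth coefficients, the law of a diffusion up to its exit from a bounded
open set depends only on the starting point and on the generator inside
that set. For given $a$ and $b$, this extends to the joint law with $S$,
which is a limit in probability of Riemann sums along the trajectory.

\section{Entropy production as phase-space contraction}
\label{sec:contr}

Let us first consider data for which $a$ and $b$ are smooth and compactly
supported, and $d^{ij}=\sigma^i_\alpha\sigma^j_\alpha$ for smooth compactly
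supported vector fields $\sigma_1,\dots,\sigma_m$. A cutoff will reduce the
general case to this one. All fields may depend on time, and the inverse of
$d$ will not appear. Set
\begin{equation}
c_\alpha\ =\ \nabla\cdot\sigma_\alpha+a\cdot\sigma_\alpha\,.
\label{c}
\end{equation}

Divide $[0,T]$ into $n$ intervals of length $h=T/n$ and attach a velocity
$p_k\in\bR^m$ to the interval $[kh,(k+1)h]$. During that interval, let
\begin{equation}
\dot x\ =\ b+p_k^\alpha\,\sigma_\alpha\,,\qquad h\,\dot p_k^\alpha\ =\ c_\alpha\,,
\label{ODE}
\end{equation}
with the fields evaluated at $(t,x)$ and the other velocities frozen.
Since the fields are bounded, the solutions exist on the whole of $[0,T]$
in both directions of time. The map from the initial to the final value of
$(x,p)=(x,p_0,\dots,p_{n-1})$ is therefore a diffeomorphism. We equip the
phase space with the measure
\[
\nu(dx\,dp)\ =\ dx\;\gamma(dp)\,,\qquad
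\gamma(dp)\ \propto\ \ee^{-h|p|^2/2}\,dp\,,
\]
where $\gamma$ is normalized. If the initial velocities are drawn from
$\gamma$, the position performs a random, piecewise smooth motion
$\sfx^h_t$. Let $S^h$ be the integral (\ref{J}) along it.

The divergence of the vector field (\ref{ODE}) with respect to $\nu$ is
its ordinary divergence plus the rate of change of $-h|p|^2/2$. It equals
\begin{equation}
\nabla\cdot b+p_k^\alpha\,\nabla\cdot\sigma_\alpha-p_k^\alpha c_\alpha
\ =\ \nabla\cdot b-a\cdot(\dot x-b)\ =\ -\CJ_t\,.
\label{div}
\end{equation}
Hence $S^h$ is the phase-space contraction. By Liouville's formula,
integration over the initial point of a solution with the measure
$\ee^{-S^h}\nu$ is the same as integration over its final point with the
measure $\nu$.

Now read the solution backwards, setting
\[
y(t)=x(T-t)\,,\qquad q_k(t)=-p_{n-1-k}(T-t)\,.
\]
On $[kh,(k+1)h]$ we get $\dot y=-b+q_k^\alpha\sigma_\alpha$ and
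$h\dot q^\alpha_k=c_\alpha$, with the fields evaluated at $(T-t,y)$. This
is the ODE (\ref{ODE}) for the reversed data (\ref{rev}). Denote its
position by $\sfy^h_t$ and its contraction by $\bar S^h$. Both $\dot x$ and
$b$ have changed sign in Eq.\,(\ref{J}), so that $\bar S^h=-S^h$. The
initial point of $(y,q)$ is the final point of $(x,p)$ with the velocities
permuted and reflected, and these operations preserve $\nu$. We have proved

\head{Proposition 1.} For every $n$ and every measurable $\CF\geq0$,
\begin{equation}
\int\!dx\;\bE_x\,\ee^{-S^h}\CF(\sfx^h,S^h)\ =\
\int\!dy\;\bE_y\,\CF(\sfy^h_{T-\,\cdot\,},-\bar S^h)\,.
\label{FRh}
\end{equation}
\hfill$\Box$

\head{Remark 1.} The ODE explains why the two parts of the drift obey
different time-inversion rules. The field $b$ enters it as a velocity,
which is odd under time reversal. The field $a$ enters as a force, which
is even.

\section{Relation between forward and backward diffusions}
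\label{sec:lim}

Let us send $h$ to zero, still for compactly supported data. We join the
time and the accumulated contraction $s$ to the position, setting
$z=(t,x,s)$. Along the solutions of the ODE,
\[
\dot z\,=\,X_0+p_k^\alpha X_\alpha\,,\qquad
X_0=(1,\,b,\,-\nabla\cdot b)\,,\qquad
X_\alpha=(0,\,\sigma_\alpha,\,a\cdot\sigma_\alpha)\,.
\]
These fields are bounded together with their derivatives. We realize the
distribution $\gamma$ by giving $p_k$ the initial value $\Delta_k/h$, where
$\Delta_k=B_{(k+1)h}-B_{kh}$ are the increments of a standard Brownian
motion in $\bR^m$.

Put $\Lambda_k=|\Delta_k|/h+h^{-1/2}$, a quantity of size $h^{-1/2}$.
On its own interval, $p_k$ changes by $\CO(1)$, so that
$p_k=\CO(\Lambda_k)$ and $\dot p_k=\CO(\Lambda_k^2)$, with non-random
constants independent of $h$ and $k$. Differentiation gives
\[
\ddot z\,=\,p_k^\alpha p_k^\beta\,(X_\beta\cdot\nabla)X_\alpha
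+h^{-1}c_\alpha X_\alpha+\CO(\Lambda_k)\,,\qquad
\dddot z\,=\,\CO(\Lambda_k^3)\,.
\]
For $z_k=z(kh)$, Taylor's formula now reads
\begin{equation}
z_{k+1}-z_k\ =\ h\,Y(z_k)+X_\alpha(z_k)\,\Delta_k^\alpha+\eta_k+\CO(h^3\Lambda_k^3)\,,
\label{Euler}
\end{equation}
where
\begin{align*}
Y&\,=\,X_0+\hf\,c_\alpha X_\alpha+\hf\,(X_\alpha\cdot\nabla)X_\alpha\,,\\
\eta_k&\,=\,\hf\,\big((X_\beta\cdot\nabla)X_\alpha\big)(z_k)\,
\big(\Delta_k^\alpha\Delta_k^\beta-h\,\delta^{\alpha\beta}\big)\,.
\end{align*}
Without its last two terms, Eq.\,(\ref{Euler}) is the Euler scheme for the
It\^o equation $dZ=Y\,dt+X_\alpha\,dB^\alpha$, whose Stratonovich form is
\begin{equation}
\dot Z\ =\ X_0+\big(\dot B^\alpha+\hf\,c_\alpha\big)X_\alpha\,,\qquad Z_0=(0,x,0)\,.
\label{Z}
\end{equation}
The omitted terms add up to $\CO(h^{1/2})$, and the usual Gronwall argument,
written out in Appendix A, gives

\head{Lemma 1.} $\ \bE_x\,|z(t)-Z_t|^2\leq Ch\ $ for $\,0\leq t\leq T$.
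\medskip

The position component $\sfx_t$ of $Z_t$ has the generator
\[
b\cdot\nabla+\hf\,(\sigma_\alpha\cdot\nabla+c_\alpha)\,\sigma_\alpha\cdot\nabla\,.
\]
This is the operator (\ref{gen}), because
$(\sigma_\alpha\cdot\nabla+c_\alpha)g=(\nabla+a)\cdot(\sigma_\alpha g)$ for
any function $g$. The last component of Eq.\,(\ref{Z}) says that
$\dot s=a\cdot(\dot\sfx-b)-\nabla\cdot b$. Thus $\sfx^h_t$ and $S^h$
converge in mean square to $\sfx_t$ and $S$ for the diffusion with the data
$(a,b,d)$. The same lemma, applied to the reversed data, gives the
convergence of $\sfy^h_t$ and $\bar S^h$ to $\sfy_t$ and $\bar S$.

In Eq.\,(\ref{FRh}), take $\CF(\sfx,s)=f(\sfx_{t_0},\dots,\sfx_{t_l},s)$,
where $0=t_0<\dots<t_l=T$ and $f\geq0$ is continuous with compact support.
Both $f$ and $\ee^{-s}f$ are bounded and continuous, and the integrals over
$x$ and $y$ run over compact sets. We may therefore pass to the limit by
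dominated convergence. The two limits are integrals of $\CF$ against
measures on the pairs $(\sfx,s)$. These measures are finite on the sets
where $(\sfx_0,\sfx_T,s)$ is bounded, so that they are determined by such
functionals and must coincide.

Finally, consider general smooth data with $d$ invertible. The columns
$\sigma_\alpha$ of $d^{1/2}$ are smooth. Multiply $a$, $b$ and
$\sigma_\alpha$ by a smooth compactly supported function equal to $1$ on an
open ball. By the uniqueness in law, this changes neither of the two
measures on the trajectories that stay in the ball. Every surviving
trajectory stays in some ball, and we obtain

\head{Proposition 2.} For every measurable $\CF\geq0$,
\begin{equation}
\int\!dx\;\bE_x\,\ee^{-S}\,\CF(\sfx,S)\ =\
\int\!dy\;\bE_y\,\CF(\sfy_{T-\,\cdot\,},-\bar S)\,.
\label{FR}
\end{equation}
\hfill$\Box$

\section{Detailed fluctuation relation}
\label{sec:DFR}

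It remains to add boundary terms and to restore the involution. Let
$\varphi_0,\varphi_T$ be real measurable functions and let
$\mu_t=\ee^{-\varphi_t}dx$ for $t=0,T$. These measures need not be
normalized or related to each other. Denote by $\mu'_t=\ee^{-\varphi'_t}dx$
the image of $\mu_{T-t}$ under the involution. The functionals of \cite{CG}
are
\[
\CW\,=\,\varphi_T(\sfx_T)-\varphi_0(\sfx_0)+S\,,\qquad
\CW'\,=\,\varphi'_T(\sfx'_T)-\varphi'_0(\sfx'_0)+S'\,,
\]
where $S'=\int_0^T\CJ'_t\,dt$ is given by Eq.\,(\ref{J}) for the process
$\sfx'$ and its own data.

In the variable $y=(x')^*$, the primed objects are those of the process
$\sfy$, computed with the volume $dy^*=\ee^{\ell(y)}dy$ in place of $dy$.
This change of volume adds $V\cdot\nabla\ell$ to the divergence of any
vector field $V$. The generator (\ref{gen}) does not depend on the volume,
so that $\bar a$ is replaced by $\bar a-\nabla\ell$. Consequently,
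\[
\CJ'_t\,=\,\bar\CJ_t-\tfrac{d}{dt}\,\ell(\sfy_t)\,,\qquad
\varphi'_t(y^*)\,=\,\varphi_{T-t}(y)+\ell(y)\,.
\]
The function $\ell$ cancels from $\CW'$, leaving
$\CW'=\varphi_0(\sfy_T)-\varphi_T(\sfy_0)+\bar S$.

For any trajectory, write $\tilde\sfx_t=\sfx^*_{T-t}$, so that
$\tilde\sfx'_t=\sfy_{T-t}$. Let $\bE'_x$ refer to the backward process
started at $x$. Substituting into Eq.\,(\ref{FR}) the functional
\[
\CF(\sfx,s)\ =\ \ee^{-\varphi_T(\sfx_T)}\;
\CG\big(\sfx,\ \varphi_T(\sfx_T)-\varphi_0(\sfx_0)+s\big)\,,
\]
we arrive at the main result.

\head{Proposition 3 (Detailed fluctuation relation).} For every time
inversion and every measurable $\CG\geq0$,
\begin{equation}
\int\!\mu_0(dx)\;\bE_x\,\ee^{-\CW}\,\CG(\sfx,\CW)\ =\
\int\!\mu'_0(dx)\;\bE'_x\,\CG(\tilde\sfx',-\CW')\,.
\label{DFR}
\end{equation}
\hfill$\Box$
\medskip

By linearity, the identity extends to any $\CG$ for which either side
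converges absolutely. To recover the notation of \cite{CG}, set
$\tilde\CF(\sfx)=\CF(\tilde\sfx)$ and
$\bE_{x,y}\,\CF=\bE_x\,\CF\,\delta(\sfx_T-y)$. The choice
$\CG(\sfx,W)=\ee^W\CF(\sfx)\,g(\sfx_0,\sfx_T,W)$ with arbitrary $g$ gives
the equality of measures in $(x,y,W)$,
\begin{multline*}
\mu_0(dx)\;\bE_{x,y}\,\CF(\sfx)\,\delta(\CW-W)\;dy\,dW\\
=\ \mu'_0(dy^*)\;\ee^{W}\,\bE'_{y^*,x^*}\,\tilde\CF(\sfx')\,\delta(\CW'+W)\;dx^*\,dW\,.
\end{multline*}
This is Proposition 7 of \cite{CG}. Integrated against $\ee^{-W}$, it gives
Proposition 2 there and, for $\CF\equiv1$, Proposition 1 there. Integration
over $x$ and $y$ then yields Eq.\,(\ref{main}). Taking $\CG$ independent of
the trajectory in Eq.\,(\ref{DFR}), we get

\head{Corollary 1 (Crooks relation and Jarzynski equality).} If $\mu_0$
and $\mu'_0$ are normalized, the distributions $P$ of $\CW$ and $P'$ of
$\CW'$ satisfy $P(dW)=\ee^WP'(d(-W))$. The average
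$\langle\ee^{-\CW}\rangle$ is the probability that the backward process
survives up to time $T$. In particular, it equals $1$ if that process does
not explode.

\head{Remark 2.} Propositions 2 and 3 also hold on a manifold without
boundary, with $dx$ a smooth positive volume. Moreover, the invertibility
of $d$ may be replaced by the assumption that
\begin{equation}
2\,\hat u_{t,+}\ =\ d_t\,a_t\qquad\text{for some smooth }a_t\,,
\label{range}
\end{equation}
with $\bar a-\nabla\ell$ used in $\CW'$ as above. Both statements are
proved in Appendix B.

\section{Special cases}
\label{sec:cases}

Several applications in \cite{CG} involve a singular matrix $d$. They
satisfy condition (\ref{range}).

\head{Example 1.} Langevin dynamics
\smallskip

\noindent Let $D=2\beta^{-1}\Gamma$ for a constant non-negative matrix
$\Gamma$, and let $u_{t,+}=-\Gamma\nabla H_t$, with $u_{t,-}$ arbitrary.
Condition (\ref{range}) holds with $a_t=-\beta\nabla H_t$, whatever the rank
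of $\Gamma$. This covers the Langevin-Kramers equation and, for $\Gamma=0$,
deterministic dynamics.

\head{Example 2.} Multiplicative fluctuation relation
\smallskip

\noindent Let $\sfX_t=\partial\sfx_t/\partial\sfx_0$. The tangent process
$(\sfx_t,\sfX_tX)$ on $\bR^N\times GL(N)$ is driven by the lifts of $u_t$
and $v_t$, where the lift of a vector field $V$ is
$V^\sharp=(V,(\nabla V)X)$. For $\psi=(N+1)\ln|\det X|$, every lift
satisfies
\[
\nabla\cdot V^\sharp\ =\ (N+1)\,\nabla\cdot V\ =\ V^\sharp\cdot\nabla\psi\,.
\]
Choose the splitting with $u_+=0$. Then $-2\hat u_+$ is the spatial
covariance of $v^\sharp$ with its own divergence, so that condition
(\ref{range}) holds with $a=-\nabla\psi$. Eq.\,(\ref{J}) becomes
$\CJ_t=-\dot\psi$, whence $\ee^{-S}=(\det\sfX_T)^{N+1}$. Apply
Eq.\,(\ref{FR}) to the function $g(x,y,YX^{-1})\,\rho(Y)$ of the end points
$(x,X)$ and $(y,Y)$, where $g\geq0$ and $\rho$ is a probability density.
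Since $\int\rho(\sfX_TX)\,dX=(\det\sfX_T)^{-N}$, we obtain
\[
\int\!dx\;\bE_x\,(\det\sfX_T)\;g(x,\sfx_T,\sfX_T)\ =\
\int\!dy\;\bE_y\,g(\sfy_T,y,\sfY_T^{-1})\,,
\]
where $\sfY_t=\partial\sfy_t/\partial\sfy_0$. This is the transient
multiplicative relation of \cite{CG}, written in terms of
$\sfy=(\sfx')^*$.

\section{Conclusions}

We have reduced the detailed fluctuation relation for diffusion processes
to its deterministic prototype. Once the noise is included in the phase
space, the entropy production in the environment is a phase-space
contraction for every splitting of the drift. The splitting only decides
which part of the drift moves the system directly and which part
accelerates the noise. The relation is exact at each time step $h$, and
stochastic calculus serves only to identify the limit. We have dealt with
finite times. The stationary relations discussed in \cite{CG} depend, in
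addition, on large-deviation properties that are assumed there and that we
have not addressed.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}

\section{}

{\bf Proof of Lemma 1.}\ \ Let $\|\cdot\|$ denote the mean-square norm and
$C$ a constant independent of $h$, which may change from line to line.
The point $z_k$ depends only on $\Delta_0,\dots,\Delta_{k-1}$. Given these
increments, $\eta_k$ has mean zero. The $\eta_k$ are therefore orthogonal,
and $\|\eta_k\|\leq Ch$. By Gaussian scaling,
$\|h^3\Lambda_k^3\|\leq Ch^{3/2}$. Summing Eq.\,(\ref{Euler}) over at most
$T/h$ steps and subtracting the It\^o equation for $Z$, we get
\[
z_k-Z_{kh}\,=\,R_k+\sum_{l<k}\int_{lh}^{(l+1)h}\!\!
\Big[\big(Y(z_l)-Y(Z_t)\big)\,dt+\big(X_\alpha(z_l)-X_\alpha(Z_t)\big)\,dB^\alpha_t\Big]
\]
with $\|R_k\|^2\leq Ch$. The fields $Y$ and $X_\alpha$ are bounded, so that
$\|Z_t-Z_{lh}\|^2\leq Ch$ on the interval of integration. They are also
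Lipschitz. The Schwarz inequality and the It\^o isometry give, for
$e_k=\|z_k-Z_{kh}\|^2$,
\[
e_k\ \leq\ Ch+Ch\sum_{l<k}e_l\,,\qquad\text{whence}\qquad
e_k\ \leq\ Ch\,(1+Ch)^k\ \leq\ Ch\,\ee^{CT}.
\]
For $kh\leq t\leq(k+1)h$, both $z(t)-z_k=\CO(h\Lambda_k)$ and $Z_t-Z_{kh}$
have norm at most $Ch^{1/2}$. \hfill$\Box$

\section{}

{\bf Proof of Remark 2.}\ \ On a manifold, the formulae of
Sect.\,\ref{sec:proc} are read in coordinates in which the volume is $dx$.
Fix a relatively compact open set, to be used in place of the ball, and a
smooth compactly supported function $\chi$ equal to $1$ on it.

Suppose first that $d$ is invertible on the support of $\chi$. Choose
finitely many smooth functions $\theta_r$, each supported in a chart, with
$\sum_r\theta_r^2=1$ on that support. The columns of $\chi\theta_rd^{1/2}$,
computed in the respective charts, form a finite family $\sigma_\alpha$
with $\sigma_\alpha\otimes\sigma_\alpha=\chi^2d$. The arguments of
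Sects.\,\ref{sec:contr} and \ref{sec:DFR} do not depend on coordinates.
For Lemma 1, embed the manifold as a closed submanifold of a Euclidean
space and extend the coefficients smoothly, with compact support in $x$.
Solutions of the ODE and of the Stratonovich equation (\ref{Z}) that start
on the submanifold remain on it. Sect.\,\ref{sec:lim} then applies as it
stands.

Now assume only condition (\ref{range}). Choose finitely many smooth vector
fields $\tau_\beta$ that span the tangent spaces over the support of
$\chi$. For $\epsilon>0$, the preceding paragraph proves Eq.\,(\ref{FR})
for the data
\[
\big(\chi a,\ \ \chi b,\ \ \chi^2(d+\epsilon^2\,\tau_\beta\otimes\tau_\beta)\big)\,.
\]
The corresponding diffusion solves an SDE with the noise
$\chi v+\epsilon\,\chi\tau_\beta\dot B^\beta$, where $B$ is independent of
$v$, and with a smooth compactly supported drift affine in $\epsilon^2$.
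Together with its integral (\ref{J}), it thus solves an It\^o equation with
uniformly Lipschitz coefficients that differ by $\CO(\epsilon)$ from those
at $\epsilon=0$. For the field $\chi v$, the Lipschitz property is meant in
the mean-square sense and follows from the smoothness of $D$. The It\^o
isometry and Gronwall's inequality give mean-square convergence as
$\epsilon\to0$, and the same holds for the reversed data. We pass to the
limit in Eq.\,(\ref{FR}), and then remove $\chi$, exactly as in
Sect.\,\ref{sec:lim}. \hfill$\Box$

\end{document}
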